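# Smooth densities and the Fourier dimension of submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Is the best Fourier decay on a submanifold always achieved by smooth densities? We show that it is not. We construct a 15-dimensional manifold in $\mathbb R^{29}$, parametrized by cubic polynomials, on which a singular measure has faster Fourier decay than every absolutely continuous one. We then prove a corrected statement: the Fourier dimension of any subanalytic set of positive codimension is rational, and is attained by a smooth density on an analytic submanifold of that set. Both conclusions fail for $C^\infty$ manifolds.

## 1. Introduction

A *measure on* $X\subset\mathbb R^n$ means a nonzero finite positive Borel measure with compact support contained in $X$. Write $\hat\mu(\xi)=\int e^{-i\xi\cdot x}d\mu(x)$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and put
$$\beta(\mu)=\sup\{\beta\ge0:\ |\hat\mu(\xi)|\lesssim\langle\xi\rangle^{-\beta}\},\qquad \dim_FX=\min\Big\{n,\ 2\sup_{\mu\text{ on }X}\beta(\mu)\Big\}.$$
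For submanifolds and closed sets, requiring compact support does not change the Fourier dimension.

A *smooth density* on an embedded submanifold $M$ is a measure $\chi\,d\mathrm{vol}_M$ with $\chi\in C_c^\infty(M)$. Let $b(M)$ be the supremum of $\beta$ over smooth densities. For manifolds of positive codimension, $\dim_FM\ge 2b(M)$.

**Problem.** Does equality always hold?

Denson [D, §1] raises the question of whether a singular measure can decay faster than every smooth density. In [D, §3] he conjectures that smooth densities may achieve the optimal decay.

### Previous results

Equality was known in the following cases:

- the light cone (Fraser, Harris and Kroon [FHK]);
- hypersurfaces of constant rank (Zhu [Z]);
- quadratic manifolds, with an argument that extends to translation-dilation invariant manifolds (Cao, Li, Miao and Pang [CLMP, Remark 7.10]);
- Salem submanifolds and nondegenerate curves (Denson [D]).

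Denson also proved that a smooth $k$-manifold which is not Salem has Fourier dimension at most $k-1/3$. Fraser [F] gave upper bounds in large codimension. To my knowledge, no counterexample was known, and no theorem identified optimal measures on general algebraic or analytic sets.

### New results

The answer to the problem is negative.

**Theorem A.** There are a semialgebraic analytic submanifold $M\subset\mathbb R^{29}$ of dimension $15$ and a submanifold $M_0\subset M$ of dimension $14$ such that:

1. every smooth density $\sigma$ on $M_0$ satisfies $|\hat\sigma(\xi)|\lesssim\langle\xi\rangle^{-14/3}$;
2. every measure $\mu$ on $M$ that is not supported in $M_0$ has $\beta(\mu)\le4$.

Moreover, $\dim_FM=28/3$, whereas $2b(M)\le 8$.

In the analytic category, concentrating on lower-dimensional submanifolds is the only way to beat smooth densities. Below, *subanalytic* means globally subanalytic. This class contains all semialgebraic sets and all compact analytic submanifolds.

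**Theorem B.**

1. Let $M\subset\mathbb R^n$ be a real-analytic submanifold of dimension $1\le k<n$. If a measure $\mu$ on $M$ has $\beta(\mu)>b(M)$, then its support lies in a countable union of analytic submanifolds of $M$ of dimension less than $k$. In particular, $\dim_FM\le\max\{2b(M),k-1\}$.
2. Let $X\subset\mathbb R^n$ be a nonempty subanalytic set with empty interior. Then $\dim_FX$ is rational. It equals $2\beta(\sigma)$ for a smooth density $\sigma$ on some analytic submanifold contained in $X$.

Analyticity cannot be replaced by smoothness.

**Theorem C.** For every $\alpha\in(8,9)$ there is a $C^\infty$ submanifold $M'\subset\mathbb R^{38}$ of dimension $23$ with $\dim_FM'=\alpha$, such that $2b(N)\le8$ for every smooth submanifold $N\subset M'$.

In low dimensions the problem has a positive answer for analytic manifolds.

**Corollary D.** We have $\dim_FM=2b(M)$ for every real-analytic submanifold of dimension at most $3$ and any positive codimension.

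### Method

We use the key idea of [Z], which builds on [FHK]. Zhu averages modulated values of $\hat\mu$ over a family of frequencies that need not come from any symmetry of the manifold. This produces a high-frequency test function that does not oscillate on the manifold, so no positive measure can cancel against it.

For Theorem A we apply this idea to a degenerate phase built from Cartan's isoparametric cubic. A small perturbation of this cubic worsens its oscillation index, a phenomenon discovered for other phases by Varchenko [V].

For Theorem B no explicit stationary phase calculation is available. We obtain the test function by averaging the dual functions of a weighted $L^p$ norm. Subanalytic geometry then shows that it does not oscillate near a generic point.

## 2. Elementary facts

**Lemma 1.** Let $\mu$ be a measure on $\mathbb R^n$.

(a) If $0\le h\in C_c^\infty$ and $h\mu\neq0$, then $\beta(h\mu)\ge\beta(\mu)$. When $\beta(\mu)\le n/2$, it suffices that $h\in C_c^{2n}$.

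(b) Orthogonal projection onto a subspace does not decrease $\beta$, computed in that subspace.

(c) If $\operatorname{supp}\mu$ has Hausdorff dimension $k<n$, then $\beta(\mu)\le k/2$.

(d) If countably many $F_\sigma$ sets cover $\operatorname{supp}\mu$, then one of them carries a measure $\mu'$ with $\beta(\mu')\ge\beta(\mu)$.

*Proof.* Part (a) follows from $\widehat{h\mu}=(2\pi)^{-n}\hat h*\hat\mu$ and $\int|\hat h(\eta)|\langle\eta\rangle^\beta d\eta<\infty$; compare [EPS]. In (b), the new Fourier transform is a restriction of the old one. Part (c) is the usual energy bound. For (d), Baire's theorem shows that one of the sets contains a nonempty relatively open part of the support. Now apply (a). ∎

## 3. The counterexamples

Let $V$ be the real vector space of traceless Hermitian $3\times3$ quaternionic matrices. It has dimension $14$. Define
$$x\cdot y=\operatorname{Re}\operatorname{tr}(xy),\qquad C(x)=\tfrac13\operatorname{Re}\operatorname{tr}x^3,\qquad Q(x)=x^2-\tfrac13|x|^2I\in V.$$
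Since $\operatorname{Re}\operatorname{tr}$ is cyclic,
$$C(x+v)=C(x)+Q(x)\cdot v+x\cdot Q(v)+C(v).\tag{1}$$
Thus $\nabla C=Q$, and the Hessian of $C$ at $x$ is twice the quadratic form $H_x(v)=\operatorname{Re}\operatorname{tr}(xv^2)$.

Every $x\in V$ can be made real diagonal by a quaternionic unitary conjugation, which preserves $C$ and the inner product. For any real diagonal matrix $x=\operatorname{diag}(x_1,x_2,x_3)$, traceless or not,
$$H_x(v)=\sum_i x_iv_{ii}^2+\sum_{i<j}(x_i+x_j)|v_{ij}|^2.\tag{2}$$

Set
$$\Phi(x,t)=\big(x,\ Q(x)+tx,\ C(x)+t|x|^2\big)\in V\times V\times\mathbb R,$$
and let
$$M=\{\Phi(x,t):x\ne0,\ t\in\mathbb R\},\qquad M_0=\{\Phi(x,0):x\neq0\}.$$
For $x\ne0$, the map $\Phi$ has the analytic left inverse $(x,y,z)\mapsto(x,(z-C(x))/|x|^2)$. It is therefore an embedding.

### 3.1. Proof of Theorem A(1)

We first show that
$$\operatorname{rank}H_x\ge10\qquad(0\ne x\in V).\tag{3}$$
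Take $x$ diagonal. The three coefficients $x_i+x_j$ in (2) are the negatives of the eigenvalues, so at most one vanishes. The off-diagonal entries of $v$ thus contribute rank at least $8$. After substituting $v_{33}=-v_{11}-v_{22}$, the diagonal part has determinant
$$x_1x_2+x_1x_3+x_2x_3=-|x|^2/2\ne0.$$
This proves (3).

We use the following standard estimate. Suppose that every phase $\phi$ in a compact family of polynomials of degree at most three has, at every point of a compact set $K$, either nonzero gradient or Hessian of rank at least $10$. Then
$$\Big|\int e^{i\Lambda\phi}a\Big|\lesssim\Lambda^{-5}\qquad(\Lambda\ge1),\tag{4}$$
uniformly in $\phi$ and in amplitudes $a$ supported in $K$ with bounded derivatives. This follows from a partition of unity, using integration by parts or stationary phase in ten variables on each piece.

We must estimate $\int e^{i\phi_\xi}a\,dx$ for $a\in C_c^\infty(V)$ and large $\xi=(\eta,s,\lambda)$, where
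$$\phi_\xi(x)=\eta\cdot x+s\cdot Q(x)+\lambda C(x).$$
If $|\xi|=1$ and $\lambda=0$, then either $s\ne0$ and the Hessian has rank at least $10$, or $s=0$ and the gradient is nonzero. By compactness there is $c>0$ such that (4) gives the bound $O(|\xi|^{-5})$ whenever $|\lambda|\le c|\xi|$.

If $|\lambda|>c|\xi|$, make the bounded translation $u=x+s/\lambda$. By (1), the phase becomes $\lambda C(u)+\eta'\cdot u$ plus a constant. Use a smooth dyadic partition in $|u|$. The region $|u|\lesssim|\lambda|^{-1/3}$ contributes $O(|\lambda|^{-14/3})$.

Rescale each remaining piece $|u|\asymp\rho$ to a fixed annulus. By (3), estimate (4) applies there to all phases $\alpha C(u)+\omega\cdot u$ with $\alpha^2+|\omega|^2=1$. The piece therefore contributes
$$O\big(\rho^{14}(|\lambda|\rho^3)^{-5}\big)=O(|\lambda|^{-5}\rho^{-1}).$$
Summing over dyadic $\rho$ with $|\lambda|^{-1/3}\le\rho\lesssim1$ gives $O(|\lambda|^{-14/3})$. ∎

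### 3.2. Proof of Theorem A(2)

For $(s,\tau)\in V\times\mathbb R$, put
$$\nu(s,\tau)=(Q(s)-\tau s,\,-s,\,1),\qquad c(s,\tau)=C(s)-\tau|s|^2+8\tau^3.$$
With $u=x-s$, identity (1) gives
$$\nu(s,\tau)\cdot\Phi(x,t)-c(s,\tau)=G(u,\tau)+(t-\tau)\,x\cdot u,\tag{5}$$
where $G(u,\tau)=C(u)+\tau|u|^2-8\tau^3$.

**A critical manifold of $G$.** The rank-one orthogonal projections $P$ on $\mathbb H^3$ form the $8$-dimensional manifold $\mathbb{HP}^2$. Hence
$$\Sigma=\{(2\tau(I-3P),\tau):\ \tau\ne0,\ P\in\mathbb{HP}^2\}$$
is a $9$-dimensional submanifold of $V\times\mathbb R$. On $\Sigma$, the matrix $u$ is conjugate to $\operatorname{diag}(-4\tau,2\tau,2\tau)$, so
$$Q(u)=-2\tau u,\qquad |u|^2=24\tau^2,\qquad C(u)=-16\tau^3.$$
It follows that $G$ and $\nabla G$ vanish on $\Sigma$. In particular, the Hessian of $G$ has rank at most $15-9=6$ there.

At the diagonal point, (2) shows that the $u$-block of the Hessian is twice
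$$H_{u+\tau I}(v)=6\tau\big(|v_{23}|^2-v_{22}v_{33}\big).$$
This form has rank $6$. By the Morse–Bott lemma, near each point of $\Sigma$ we can write
$$G=\sum_{j=1}^6\pm w_j^2,$$
where the $w_j$ have independent differentials and define $\Sigma$.

**The averaged phase.** Suppose that $\Phi(x_0,t_0)\in\operatorname{supp}\mu$ and $t_0\ne0$. Since $x_0$ is nonzero and traceless, it has orthonormal eigenvectors $e_1,e_2$ with eigenvalues $a_1>0>a_2$. Let $P_\theta$ project onto the line through $e_1\cos\theta+e_2\sin\theta$, and put $u_\theta=2t_0(I-3P_\theta)$. The function
$$x_0\cdot u_\theta=-6t_0(a_1\cos^2\theta+a_2\sin^2\theta)$$
has a simple zero in $(0,\pi/2)$. Call the corresponding matrix $u_*$.

The functions $t_0-\tau$ and $x_0\cdot u$ vanish at $(u_*,t_0)$. Their restrictions to $\Sigma$ have independent differentials there, because the zero above is simple and $\tau$ is constant along that curve.

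Consequently the eight functions
$$w_1,\dots,w_6,\qquad w_7=t-\tau,\qquad w_8=x\cdot u$$
extend to a coordinate system in $(u,\tau)$ near $(u_*,t_0)$, depending smoothly on $(x,t)$ near $(x_0,t_0)$. In these coordinates, (5) is the fixed nondegenerate form $\sum_{j\le6}\pm w_j^2+w_7w_8$.

Take a smooth bump $a\ge0$ with sufficiently small support, positive at $(x_0-u_*,t_0)$. Apply stationary phase in $w_1,\dots,w_8$ and integrate over the other seven variables. Uniformly for $(x,t)$ near $(x_0,t_0)$, we obtain
$$\iint e^{i\lambda(\nu(s,\tau)\cdot\Phi(x,t)-c(s,\tau))}a(s,\tau)\,ds\,d\tau=e^{i\vartheta}\lambda^{-4}A(x,t)+O(\lambda^{-5}),$$
where $\vartheta$ is constant and $A$ is continuous and positive.

Integrate against a nonzero localization $\mu'=h\mu$ supported in this neighbourhood. For large $\lambda$,
$$\lambda^{-4}\lesssim\iint|\widehat{\mu'}(-\lambda\nu(s,\tau))|\,a(s,\tau)\,ds\,d\tau .$$
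Since $|\nu|\ge1$, we conclude that $\beta(\mu)\le\beta(\mu')\le4$. ∎

### 3.3. The exact dimension

To finish Theorem A, we bound measures on $M_0$ by a Knapp argument, as in [D]. Let $\mu$ be such a measure, with $|\hat\mu(\xi)|\lesssim\langle\xi\rangle^{-\beta}$. Fix a bump $\chi\geq0$ on $V$ equal to $1$ on the unit ball, and let $\delta=c\lambda^{-1/3}$ with $c$ small. Consider
$$\int\chi((x-s)/\delta)\,e^{i\lambda C(x-s)}d\mu.$$
Its real part is at least $\frac12\mu\{|x-s|\le\delta\}$.

By (5) with $t=\tau=0$ and Fourier inversion for $\chi$, this integral is a superposition, with bounded total weight, of values of $\hat\mu$ at frequencies with last coordinate $-\lambda$. Hence $\mu\{|x-s|\le\delta\}\lesssim\lambda^{-\beta}$. Since $O(\delta^{-14})$ such sets cover the support, $\beta\le14/3$. ∎

### 3.4. Proof of Theorem C

Choose a compact set $E\subset\mathbb R^9$ whose Hausdorff and Fourier dimensions both equal $\alpha$; see [Kah]. Choose $\theta\in C^\infty(\mathbb R^9)$ with zero set exactly $E$, and put
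$$M'=\{(\Phi(x,\theta(y)),\,y):\ x\in V\setminus\{0\},\ y\in\mathbb R^9\}.$$
This is a smooth graph over the variables $(x,y)$, and it contains $M_0\times E$. Product measures give $\dim_FM'\ge\min\{28/3,\alpha\}=\alpha$.

Let $\mu$ be a measure on $M'$ with $\beta(\mu)>4$. By Lemma 1(b) and Theorem A(2), its projection to $M$ is supported in $M_0$. Thus $\mu$ is supported in $M_0\times E$. Projecting to $\mathbb R^9$ gives $\beta(\mu)\le\alpha/2$. Hence $\dim_FM'=\alpha$.

Suppose that such a $\mu$ is a smooth density on a submanifold $N$. Where the density is positive, the projection $N\to\mathbb R^9$ takes values in $E$. As $E$ has empty interior, this projection has rank at most $8$ there. Localize to a small open set on which its rank is constant. The projected measure then lies on a submanifold of dimension at most $8$. Lemma 1 gives $\beta(\mu)\le4$, a contradiction. ∎

## 4. Subanalytic preliminaries

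Subanalytic sets are those definable in $\mathbb R_{\rm an}$. A *subanalytic family* is the family of fibres of one subanalytic set. A function is *constructible* if it is a finite sum of finite products of subanalytic functions and logarithms of positive subanalytic functions. We use four known results.

**(T1) O-minimality** [DM]. Subanalytic sets admit finite analytic cell decompositions; in particular, they are $F_\sigma$. Constructible functions are definable in the o-minimal structure $\mathbb R_{\rm an,exp}$. In this structure, definable subsets of $\mathbb R$ are finite unions of points and intervals. In a definable family of functions of one variable, the number of intervals of monotonicity is uniformly bounded.

**(T2) Integration** [CLR, CM]. If $f(z,x)$ is subanalytic and integrable in $x$ for every $z$, then $\int f(z,x)\,dx$ is constructible.

**(T3) Puiseux's theorem with parameters** [P, LR]. Given finitely many subanalytic functions on $U\times(0,1)$, there are an integer $d\ge1$ and a finite partition of $U$ into analytic cells $A$ with the following property. Near $A\times\{0\}$ in $A\times(0,1)$, each function is either zero or of the form $r^{i/d}H(z,r^{1/d})$. Here $i\in\mathbb Z$, the function $H$ is analytic near $A\times\{0\}$, and $H(z,0)\ne0$. The Taylor coefficients of $H$ in its last variable are subanalytic.

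**(T4) Rectilinearization.** Given finitely many subanalytic functions on a bounded subanalytic set $\Omega$, there are finitely many maps $\pi:(0,1)^d\to\Omega$, with $d$ depending on $\pi$, whose images have dense union and which have the following property. Each function pulls back to zero or to $u^eH(u)$, where $e\in\mathbb Z^d$ and $H$ is analytic and nonvanishing near $[0,1]^d$.

To obtain this form of Hironaka's theorem, split $\Omega$ so that each function or its reciprocal is bounded. Rectilinearize the resulting graphs and make the coordinate functions normal crossings [BM, Theorems 0.2 and 4.4].

A *graph family* is a subanalytic family
$$\Gamma_y=\{\Phi_y(t)=(t,g_y(t)):t\in U_y\}\subset\mathbb R^n,$$
where $U_y\subset\mathbb R^k$ is nonempty and open, $1\le k<n$, and $g_y$ is analytic. Call a collection of sets $Z_y\subset U_y$ *thin* if there is a single subanalytic family of sets of dimension less than $k$ such that each $Z_y$ is covered by countably many of its members.

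The next lemma replaces stationary phase.

**Lemma 2.** Let $f(y,t,r)$ be constructible on $\{t\in U_y,\ 0<r<1\}$. There is a thin collection $(Z_y)$ such that every $t_0\in U_y\setminus Z_y$ has a neighbourhood $B$ on which one of the following holds, uniformly for $t\in B$ and small $r$:
$$f(y,t,r)=O(1),\qquad\text{or}\qquad \frac12\le\frac{f(y,t,r)}{f(y,t_0,r)}\le2 .$$

*Proof.* Apply (T3) to the subanalytic functions occurring in $f$. On each cell $A$, Taylor expansion gives
$$f(y,t,r)=\sum_{\alpha,j}c_{\alpha,j}(y,t)\,r^\alpha(\log r)^j+O(1),$$
locally uniformly as $r\to0$. The sum is finite and contains only pairs with $r^\alpha|\log r|^j\to\infty$. Its coefficients are constructible and analytic on $A$.

If the fibre $A_y$ has dimension less than $k$, put it in $Z_y$. Otherwise $A_y$ is open and connected. If every $c_{\alpha,j}(y,\cdot)$ vanishes identically, the first alternative holds on $A_y$. If not, let $c(y,\cdot)$ be the coefficient of the fastest growing term that does not vanish identically. Put its zero set, which has empty interior, in $Z_y$. The second alternative holds on the rest of $A_y$.

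It remains to check thinness. In a fixed expression for $c$, replace each $\log h_i$ by $a_i+\log(h_i/b_i)$, where $a_i\in\mathbb R$ and $b_i>0$ are new parameters. Restrict to $\frac12\le h_i/b_i\le2$. The resulting zero sets form a subanalytic family. The zero set of $c(y,\cdot)$ is the union of the members with $b_i\in2^{\mathbb Z}$ and $a_i=\log b_i$, and these have dimension less than $k$. Discard all members of dimension $k$, which is a subanalytic condition on the parameters. Only finitely many cells and coefficients occur, so one family suffices. ∎

## 5. Averaging on an arbitrary analytic graph

**Proposition 3.** Let $(\Gamma_y)$ be a graph family and let $0\le b<\beta$. There is a thin collection $(Z_y)$ with the following property. If a measure $\mu$ on $\Gamma_y$ satisfies $\beta(\mu)>\beta$ and $\operatorname{supp}\mu\not\subset\Phi_y(Z_y)$, then $b(\Gamma_y)>b$.

*Proof.* Choose positive integers $m,L,\ell$ such that, with $p=2m$ and $\gamma=L/m$,
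$$p(\beta-\gamma)>n,\qquad \gamma-\frac{\gamma+k}{\ell}>b.\tag{6}$$
We suppress $y$, and regard functions of $t$ as functions of the first $k$ coordinates of $\mathbb R^n$. Implicit constants are independent of $r$, $s$ and $t$.

**Step 1: a norm with a semialgebraic kernel.** Let $\kappa(x)=(1-|x|)_+^2$ on $\mathbb R$. Then
$$\hat\kappa(\tau)=4(\tau-\sin\tau)/\tau^3\asymp\langle\tau\rangle^{-2}.$$
For $0<r<1$ and a finite signed measure $\nu$, define
$$w_r(\xi)=\langle r\xi\rangle^{2L}\prod_{j=1}^n\hat\kappa(r^\ell\xi_j)^{L+1},\qquad \|\nu\|_r^p=\int|\hat\nu|^pw_r\,d\xi .$$
The weight is positive, even and integrable. The kernel $K_r(x)=\int e^{ix\cdot\xi}w_r(\xi)d\xi$ equals
$$(2\pi)^n(1-r^2\Delta)^L\prod_j r^{-\ell}\kappa^{*(L+1)}(r^{-\ell}x_j).$$
It is real, continuous, compactly supported, and semialgebraic jointly in $(x,r)$.

For some fixed $J$, we have $w_r(\xi+\eta)\lesssim w_r(\xi)\langle r\eta\rangle^{pJ}$. Minkowski's inequality therefore gives, for functions $h$ on $\mathbb R^k$,
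$$\big\|h((\cdot-s)/r)\,\nu\big\|_r\lesssim\|\nu\|_r\int_{\mathbb R^k}|\hat h(\eta)|\langle\eta\rangle^Jd\eta.\tag{7}$$

**Step 2: the averaged test function.** Let $a(t)=(1-|t|^2)_+^D$, with the integer $D$ so large that the integral in (7) is finite for $h=a$. Put $a_{s,r}(t)=a((t-s)/r)$ if $\overline B(s,r)\subset U_y$, and $a_{s,r}=0$ otherwise. Define
$$\sigma_{s,r}=\Phi_*(a_{s,r}\,dt),\qquad P_{s,r}(x)=\int e^{ix\cdot\xi}\,\hat\sigma_{s,r}|\hat\sigma_{s,r}|^{p-2}w_r\,d\xi .$$
Because $p=2m$,
$$P_{s,r}(x)=\int K_r\Big(x-\sum_{j=1}^mx_j+\sum_{j=m+1}^{2m-1}x_j\Big)\prod_{j=1}^{2m-1} d\sigma_{s,r}(x_j).$$
By (T2), the real functions
$$E(s,r)=\int P_{s,r}\,d\sigma_{s,r}=\|\sigma_{s,r}\|_r^p,\qquad F(t,r)=\int a_{s,r}(t)P_{s,r}(\Phi(t))\,ds$$
are constructible, jointly with $y$. Hölder's inequality gives
$$\Big|\int P_{s,r}\,d\nu\Big|\le\|\nu\|_r\,E(s,r)^{1-1/p}.\tag{8}$$

Let $Z_y$ be the union of the exceptional sets for $E$ and $F$ from Lemma 2. Suppose that $\Phi(t_0)\in\operatorname{supp}\mu$ with $t_0\notin Z_y$. Take a ball $B\Subset U_y$ about $t_0$ on which that lemma applies to both functions. Fix $0\le\chi\in C_c^\infty(B)$ with $\chi(t_0)>0$.

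Since $\mu$ is positive and $\int\chi\,d\mu>0$, either alternative for $F$ implies that, for small $r$,
$$\Big|\int\chi F\,dt\Big|\lesssim1+\Big|\int\chi F\,d\mu\Big|.\tag{9}$$

**Step 3: $E$ is bounded on $B$ as $r\to0$.** By Lemma 2, we may assume that $E(s,r)\asymp e(r):=E(t_0,r)$ on $B$.

Let $\tilde a$ be a smooth bump equal to $1$ on the unit ball. Every derivative of $u\mapsto(\chi(s+ru)-\chi(s))\tilde a(u)$, including that of order zero, is $O(r)$. Hence (7) gives
$$\|(\chi-\chi(s))\sigma_{s,r}\|_r\lesssim r\|\sigma_{s,r}\|_r.$$
By Fubini's theorem and (8), for small $r$,
$$\int\chi F\,dt=\int_B\!\int\chi P_{s,r}\,d\sigma_{s,r}\,ds=\int_B\big(\chi(s)+O(r)\big)E(s,r)\,ds\gtrsim e(r).\tag{10}$$

On the other hand, Lemma 1(a) and (6) give
$$\|\chi\mu\|_r^p\lesssim\int\langle\xi\rangle^{p\gamma-p\beta}d\xi\lesssim1.$$
Thus $\|a_{s,r}\chi\mu\|_r\lesssim1$ by (7), and (8) yields
$$\Big|\int\chi F\,d\mu\Big|\le\int_B\Big|\int P_{s,r}\,a_{s,r}\chi\,d\mu\Big|\,ds\lesssim e(r)^{1-1/p}.\tag{11}$$
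Combining (9), (10) and (11) gives $e(r)\lesssim1+e(r)^{1-1/p}$. Therefore $e(r)=O(1)$.

**Step 4: decay of a smooth density.** Let $\sigma=\Phi_*(\chi\,dt)$. For small $r$,
$$\sigma=\Big(r^k\int a\Big)^{-1}\int_B\chi\sigma_{s,r}\,ds.$$
Step 3 gives $\|\chi\sigma_{s,r}\|_r\lesssim1$, so $\|\sigma\|_r\lesssim r^{-k}$.

Put $\lambda=r^{-\ell}$. On the annulus $\lambda/2\le|\xi|\le2\lambda$ we have $w_r\gtrsim(r\lambda)^{p\gamma}$. The $L^p$ norm of $\hat\sigma$ on this annulus is therefore
$$O\big(r^{-k}(r\lambda)^{-\gamma}\big)=O\big(\lambda^{-\gamma+(\gamma+k)/\ell}\big).$$
Since $\sigma$ has compact support, $\hat\sigma=\hat\sigma*\varphi$ for a fixed Schwartz function $\varphi$. Hölder's inequality and the rapid decay of $\varphi$ give the same bound pointwise on $|\xi|=\lambda$. By (6), $\beta(\sigma)>b$. ∎

## 6. Rationality for smooth densities

The next proof uses the monotonicity argument of the stationary set method [BGZZ]. We add vanishing moments so that it detects exponents greater than $1$. For related results on suprema of constructible functions, see [BSV].

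**Proposition 4.** In a graph family, $b(\Gamma_y)$ takes only finitely many values, all rational. For each $y$, it is attained by a smooth density.

*Proof.* Define $\sigma_{y,s,r}$ as in Step 2 above, with $D=2n+1$ and $\overline B(s,r)\subset U_y$. Every smooth density on $\Gamma_y$ can be multiplied by a $C_c^{2n}$ function to give some $\sigma_{y,s,r}$. Conversely, each $\sigma_{y,s,r}$ can be multiplied by a smooth bump to give a smooth density. By Lemma 1(a), it suffices to show that $\beta(\sigma_{y,s,r})$ takes finitely many values, all rational.

**Step 1: removing the oscillation.** Write $\sigma=\sigma_{y,s,r}$. Let $\psi$ be the $n$th derivative of $\kappa^{*(n+1)}$. It is compactly supported, $C^1$ and piecewise polynomial, and
$$|\hat\psi(\tau)|\asymp|\tau|^n\langle\tau\rangle^{-2n-2}.$$
By (T2), the function
$$W(\xi,c)=\int\psi(c-\xi\cdot x)\,d\sigma(x)$$
is constructible, jointly with $(y,s,r)$. Its Fourier transform in $c$ is $\hat\psi(\tau)\hat\sigma(\tau\xi)$. We claim that, for $0\le\beta\le n$,
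$$|\hat\sigma(\xi)|\lesssim\langle\xi\rangle^{-\beta}\quad\Longleftrightarrow\quad\sup_{|\xi|>1,\ c\in\mathbb R}|\xi|^\beta|W(\xi,c)|<\infty.\tag{12}$$
The forward implication follows from Fourier inversion, since $\int|\hat\psi(\tau)||\tau|^{-\beta}d\tau<\infty$. For the converse, integration by parts and the uniform monotonicity bound in (T1) give
$$|\hat\psi(1)\hat\sigma(\xi)|\le\int|\partial_cW(\xi,c)|\,dc\lesssim\sup_c|W(\xi,c)|.$$

Since $\beta(\sigma)\le k/2<n$, (12) shows that $\beta(\sigma_{y,s,r})$ is a definable function in $\mathbb R_{\rm an,exp}$. A definable subset of $\mathbb Q$ is finite. It remains only to prove that each value is rational.

**Step 2: rationality.** Fix $\sigma$. For large $R$, consider the continuous constructible function
$$f(\rho,\omega,c)=W(\omega/\rho,c/\rho)\quad\text{on}\quad\Omega=\{0<\rho<1,\ 1<|\omega|<2,\ |c|<R\}.$$
The same expression vanishes for $|c|\ge R$. Thus the conditions in (12) hold exactly when $\rho^{-\beta}f$ is bounded on $\Omega$.

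Apply (T4) to $\rho$ and to the subanalytic functions occurring in $f$. By continuity, boundedness can be tested on the finitely many resulting cubes. On each cube,
$$\rho\circ\pi\asymp u^q,\qquad f\circ\pi=u^{-e}\sum_JH_J(u)(\log u)^J.$$
Here $q,e\in\mathbb Z^d$, the sum is over finitely many distinct multi-indices, and each $H_J$ is analytic near $[0,1]^d$ and not identically zero. Let $v_{J,i}$ be the order of vanishing of $H_J$ along $u_i=0$. We claim that $(\rho^{-\beta}f)\circ\pi$ is bounded exactly when, for all $J$ and $i$,
$$v_{J,i}\ge e_i+\beta q_i,\quad\text{with strict inequality if }J_i>0.\tag{13}$$

For sufficiency, factor $\prod_i u_i^{v_{J,i}}$ out of $H_J$. Each term is then bounded.

For necessity, expand $\sum_JH_J(\log u)^J$ in powers of $u_i$ and $\log u_i$. The coefficient of $u_i^{v_{J,i}}(\log u_i)^{J_i}$ is a nonzero function of the other variables, because monomials in their logarithms are linearly independent over convergent power series. Fix those variables at a point where this coefficient is nonzero, and let $u_i\to0$. If (13) fails for $(J,i)$, the function is unbounded.

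The conditions (13) are finitely many linear inequalities in $\beta$ with integer coefficients. They hold at $\beta=0$ and do not all hold at $\beta=n$. The right endpoint of their solution set is therefore rational, and by (12) it equals $\beta(\sigma)$. ∎

## 7. Proofs of Theorem B and Corollary D

**Proof of Theorem B(1).** Cover $M$ by countably many relatively open sets, each of which is a subanalytic analytic graph $\Gamma$ after a permutation of coordinates. Choose $\beta$ with $b(M)<\beta<\beta(\mu)$. Apply Proposition 3 to each $\Gamma$, with $b=b(M)$, and to localizations of $\mu$.

Since $b(\Gamma)\le b(M)$, the set $\Gamma\cap\operatorname{supp}\mu$ lies in a countable union of subanalytic subsets of $\Gamma$ of dimension less than $k$. Decompose these into analytic cells. The bound on $\dim_FM$ follows from Lemma 1(c). ∎

**Proof of Theorem B(2).** Put $\beta^*=\frac12\dim_FX$. If $\beta^*=0$, take a point mass. Otherwise, let $k$ be the least integer for which there exist

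- a subanalytic family of subsets of $X$ of dimension at most $k$, and
- measures $\mu_i$, each on a member of this family, with $\beta(\mu_i)\to\beta^*$.

The family $\{X\}$ shows that $k<n$. Also $k\ge1$, since $\beta^*>0$.

Decompose the total space of the family into analytic cells. By Lemma 1(d), after passing to a subsequence, we may assume that all the $\mu_i$ lie on fibres of one cell. By minimality, these fibres have dimension $k$. After a permutation of coordinates they form a graph family, with $\mu_i$ on $\Gamma_{y_i}$.

By Proposition 4, the number $b=\max_ib(\Gamma_{y_i})$ exists, is rational, and is attained by a smooth density. Clearly $b\le\beta^*$, and it suffices to prove equality.

Suppose instead that $b<\beta<\beta^*$. For all large $i$, Proposition 3 gives $\operatorname{supp}\mu_i\subset\Phi_{y_i}(Z_{y_i})$. By thinness, this support is covered by countably many sets
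$$\Phi_{y_i}(U_{y_i}\cap S),$$
where $S$ ranges over one subanalytic family of sets of dimension less than $k$. All these sets belong to a single subanalytic family of subsets of $X$ of dimension less than $k$.

By Lemma 1(d), for each large $i$ one of them carries a measure $\mu_i'$ with $\beta(\mu_i)\le\beta(\mu_i')\le\beta^*$. This contradicts the minimality of $k$. ∎

**Proof of Corollary D.** Theorem B(1), Lemma 1(d) and induction on dimension give $\dim_FM=2\sup_Nb(N)$, where $N$ ranges over analytic submanifolds of $M$. It thus suffices to prove $b(N)\le b(M)$ when $\dim N\in\{1,2\}$.

We use the following stability theorem, due to Karpushkin [Kar] in two variables. In one variable it follows from van der Corput's lemma.

> Let $f_z(u)$ be a real-analytic family of phases in at most two variables $u$. Suppose that $\int e^{i\lambda f_{z_0}}a\,du=O(\lambda^{-\beta})$ for all smooth $a$ supported near $0$. Then, for every $\beta'<\beta$, the bound $O(\lambda^{-\beta'})$ holds uniformly for $z$ near $z_0$ and for amplitudes with bounded derivatives supported in a sufficiently small fixed neighbourhood of $0$.

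Let $\sigma$ be a smooth density on $N$, and let $\beta'<\beta(\sigma)$. Near a point where its density is positive, parametrize $M$ analytically by $\Psi(u,v)$, with $N=\{v=0\}$. By localization, the theorem applies to the phases $\omega\cdot\Psi(u,v)$ at every parameter $(\omega,0)$ with $|\omega|=1$.

Compactness of the sphere gives the bound $O(\lambda^{-\beta'})$ for the $u$-integrals, uniformly in $\omega$ and in small $v$. Integrating in $v$ gives a smooth density on $M$ with decay exponent at least $\beta'$. Hence $b(M)\ge b(N)$. ∎

The least dimension of an analytic counterexample therefore lies between $4$ and $15$. We do not determine it.
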